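\documentclass[a4paper,11pt]{amsbook}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[chapter]
\newtheorem{fact}[prop]{Fact}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Universality theorems for linkages with the least number of sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

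\begin{abstract}
The universality theorems of Kapovich--Millson and Kourganoff provide, for an algebraic set $A$, a linkage whose configuration space is a finite trivial covering of $A$, the covering map being the position of a few marked vertices. We find the optimal number of sheets. In the Minkowski plane, and in any flat space of indefinite signature, the covering can be made an isomorphism. In Euclidean spaces, hyperbolic spaces and spheres, two sheets suffice for every compact $A$ (null-homotopic in the spherical case). One sheet does not always suffice, in any of the three surfaces. In Euclidean spaces we characterize the sets which are drawn with one sheet, by a condition on sums of squares at infinity. In all these geometries, every compact manifold is diffeomorphic to the whole configuration space of a linkage.
\end{abstract}

\maketitle

\chapter{Introduction and generalities}

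A \emph{linkage} $\LL$ in a space $\mathcal M$ is a finite graph whose edges, the \emph{bars}, have prescribed lengths, and some of whose vertices are fixed at prescribed points. The placements of the vertices which respect these data are the \emph{realizations}, and they form the \emph{configuration space} $\Conf(\LL)$. As in \cite{Kou}, bars of length $0$ are allowed, and every vertex is assumed to be joined by a path to a fixed vertex. One may then make the graph connected by adding bars between fixed vertices.

Marking $n$ distinct vertices gives a \emph{restriction map} $p:\Conf(\LL)\to\mathcal M^n$. We say that $\LL$ \emph{draws} the image $A$ of $p$. Universality theorems tell which sets can be drawn. This paper is about the fibres of $p$: how many states must a mechanism have above each point of the set that it draws?

\section{Some historical background}

The subject begins with Kempe's construction of linkages for plane algebraic curves \cite{Kem}. Its modern form is the following theorem. It is due to Kapovich and Millson \cite{KM} in the Euclidean plane, to King \cite{Kin2} in higher-dimensional Euclidean spaces, and to Kourganoff \cite{Kou} in the other two cases.

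\begin{thm}\label{thm-old}
Let $\mathcal M$ be a Euclidean space of dimension at least $2$, the hyperbolic plane or the Minkowski plane. Let $A\subseteq\mathcal M^n$ be algebraic, and compact in the first two cases. Then $A$ is drawn by a linkage for which $p:\Conf(\LL)\to A$ is a smooth finite trivial covering.
\end{thm}

Kourganoff also drew all compact semi-algebraic sets in spheres, and left open whether $p$ can be made a finite trivial covering there. He asked whether Theorem~\ref{thm-old} extends to higher dimensions, and whether a given manifold can be obtained as a configuration space in exactly one copy.

\medskip\noindent{\it The number of sheets.}
In these constructions each two-bar arm can be bent in two ways, so the number of sheets grows exponentially with the number of arms. King \cite{Kin1,Kin2} obtained one sheet by allowing cables, which impose inequalities. With bars alone there is a difficulty, pointed out in \cite{KM,Kin1}: a Euclidean linkage which computes a function on an open set of inputs has an even number of states above a generic input. Abel et al.\ \cite{ADD} call a drawing \emph{perfect} when $p$ is a homeomorphism; their main construction has finite fibres.

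\section{Results}

Throughout, $d\geq2$ and all sets to be drawn are non-empty. An \emph{isomorphism} is a regular bijection with regular inverse (see Section~\ref{sect-alg}).

\medskip\noindent{\it Minkowski linkages.}
Let $\M$ be $\R^d$ with a non-degenerate indefinite quadratic form, of any signature. For $d=2$ this is the Minkowski plane. Here the covering disappears altogether.

\begin{thm}\label{thm-mink}
Every algebraic subset $A$ of $\M^n$ is drawn by a linkage for which $p:\Conf(\LL)\to A$ is an isomorphism.
\end{thm}

\begin{thm}\label{thm-semi}
Every semi-algebraic subset of $\M^n$ of dimension $m$ is drawn by a linkage for which the fibres of $p$ have at most $2^m$ points. This bound is optimal for each $m\leq dn$.
\end{thm}

\noindent{\it Euclidean, hyperbolic and spherical linkages.}
Let $\X$ be one of $\E^d$, $\HH^d$, $\Sph^d$. Our main result is that two sheets are enough, whatever the dimension and the degree of the set.

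\begin{thm}\label{thm-two}
Let $A$ be a compact algebraic subset of $\X^n$. If $\X=\Sph^d$, assume that the $n$ projections $A\to\Sph^d$ are null-homotopic. Then $A$ is drawn by a linkage for which $p:\Conf(\LL)\to A$ is a smooth trivial covering with exactly two sheets.
\end{thm}

The assumption on the sphere is needed for any trivial covering. Indeed, a continuous section of $p$ turns each vertex into a map $A\to\Sph^d$. The two ends of a bar give homotopic or antipodal maps, and fixed vertices give constant maps.

One would hope to replace two by one, as in the Minkowski plane. This is impossible.

\begin{thm}\label{thm-sharp}
Let $\X$ be $\E^d$ or $\HH^d$, or let $\X$ be $\Sph^d$ with $d$ a power of $2$. Some nonsingular set $A$ satisfying the assumptions of Theorem~\ref{thm-two} is not drawn by any linkage for which $p$ is injective. When $d=2$, one may take for $A$ a surface.
\end{thm}

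\noindent{\it One sheet or two?}
The obstruction lies in the complex points of $A$ at infinity. Recall that the \emph{level} of a field is the least number of squares with sum $-1$, or $\infty$ if there is none. A set is \emph{constructible} if it is a Boolean combination of algebraic sets.

\begin{definition}
A constructible set $A\subseteq\X^n$ satisfies condition $(\mathrm L_d)$ if the following holds. Let $Y$ be an irreducible algebraic set in which $A\cap Y$ is Zariski dense, and let $O\supseteq\R$ be a valuation ring of the function field $\R(Y)$. If some coordinate function is not in $O$, then the residue field of $O$ has level less than $d$.
\end{definition}

For $d=2$, the conclusion says that the residue field contains $\sqrt{-1}$. This holds for the circle, which has two conjugate points at infinity. It fails for the round $2$-sphere, whose conic at infinity is geometrically irreducible.

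\begin{thm}\label{thm-eucl}
For a subset $A$ of $(\E^d)^n$, the following are equivalent.
\begin{enumerate}
\item $A$ is drawn by a linkage for which $p:\Conf(\LL)\to A$ is a homeomorphism.
\item $A$ is drawn by a linkage for which every fibre over $A$ is finite, of odd cardinality.
\item $A$ is compact, constructible, and satisfies $(\mathrm L_d)$.
\end{enumerate}
If these hold and $A$ is a nonsingular algebraic set, then $p$ can be made an isomorphism.
\end{thm}

Thus the least number of sheets for a nonsingular compact algebraic set in $(\E^d)^n$ is $1$ if $(\mathrm L_d)$ holds, and $2$ otherwise. In low dimension there is no obstruction, even for singular sets.

\begin{thm}\label{thm-low}
Let $A\subseteq\X^n$ be a compact algebraic set of dimension $m$. Assume that $\X=\E^d$ and $d>2^{m-1}$, or that $\X=\HH^d$ and $m\leq1$. Then $A$ is drawn by a linkage for which $p$ is an isomorphism.
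\end{thm}

In particular, every compact algebraic curve of the Euclidean or hyperbolic plane is traced by a mechanism whose whole state is a regular function of the position of the pen.

\medskip\noindent{\it Differential universality.}
The obstruction depends on the embedding of $A$. It vanishes if one only asks for an abstract isomorphism, and this answers the question on the number of copies.

\begin{corollary}\label{cor-one}
Every compact algebraic set is isomorphic, and every closed manifold is diffeomorphic, to the configuration space of a linkage in $\X$. The interior of any compact manifold with boundary is diffeomorphic to the configuration space of a linkage in $\M$.
\end{corollary}

This follows from Proposition~\ref{prop-draw} and Theorem~\ref{thm-mink}, since these manifolds are diffeomorphic to algebraic sets \cite{Tog,AK1}. It matters that we may fix several vertices: if only one bar is fixed in the plane, a reflection acts on the configuration space \cite{KM}.

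\medskip\noindent{\it Some questions.} We leave the following open.
\begin{enumerate}
\item In $\HH^d$ and $\Sph^d$, we prove that $(\mathrm L_d)$ is necessary for drawing with one sheet. What is the exact criterion?
\item Can two be replaced by one in Theorem~\ref{thm-two} for $\Sph^d$, when $d$ is not a power of $2$?
\item Does Theorem~\ref{thm-mink} hold without lightlike bars?
\end{enumerate}

\section{Ingredients of the proofs}

\noindent{\it Cranks.}
The parity difficulty does not arise for inputs which range over a torus. So in $\X$ we return to Kempe's idea of computing with angles, by means of crossed parallelograms. Each of these has an unwanted mode. We remove all such modes at once by arranging the parallelograms in cycles which only the wanted modes can close.

\medskip\noindent{\it Moving bodies.}
We first realize an abstract algebraic set $Z$ as a configuration space. We then attach chains of hinged bodies, whose angles are arbitrary regular functions on $Z$, without creating new states. One equation $s^2=h$ selects a branch of the inverse kinematics of these chains, and this is the only source of the two sheets.

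\medskip\noindent{\it Valuations.}
The Euclidean criterion comes from describing the linear combinations of regular unit vectors. The description is a variant, for rings of functions and in dimension $d$, of Dress's theorem on the ring generated by the elements $1/(1+x^2)$ of a field \cite{Dre}. The use of Manis valuations in such questions is developed in \cite{KZ}.

\section{Algebraic sets and sums of squares}\label{sect-alg}

A function on a real algebraic set $Z$ is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on $Z$. These functions form a ring $\RR(Z)$. We view $\HH^d$ as the upper sheet of the hyperboloid in $\R^{d+1}$, and an algebraic subset of $\X^n$ is an algebraic subset of the ambient space which lies in $\X^n$. This includes the algebraic sets of \cite{Kou}, since the passage to half-space coordinates $(x,y)$ is an isomorphism from the full hyperboloid onto $\{y\neq0\}$. Configuration spaces are algebraic sets; in $\HH^d$, the equation of a bar keeps its ends on the same sheet.

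Besides the basic theory in \cite{BCR}, we use the following results.

\begin{enumerate}
\item[(R1)] If $f,q$ are continuous semi-algebraic functions on a compact set and $f$ vanishes wherever $q$ does, then $|f|^k\leq c|q|$ for some $k,c$ (\L ojasiewicz). A positive regular function on a Zariski open subset of an algebraic set is a sum of squares of regular functions on that subset (Positivstellensatz). See \cite{BCR}.
\item[(R2)] In an algebraic set of dimension $m\geq1$, a set $\{g_1>0,\dots,g_s>0\}$ can be defined by $m$ such polynomial inequalities (Br\"ocker--Scheiderer, see \cite{BCR}).
\item[(R3)] If a regular map of algebraic sets has finite fibres, their cardinality is a finite sum of signs of polynomials on the target \cite{PS}.
\item[(R4)] Every compact algebraic set is isomorphic to an algebraic set whose projective closure has no real point at infinity \cite[Corollary 2.5.14]{AK2}.
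\item[(R5)] An anisotropic quadratic form stays anisotropic in a field extension of odd degree (Springer). If $m$ is a power of $2$, the function field of $\xi_1^2+\dots+\xi_m^2=-1$ over $\R$ has level $m$. A field of finite level and of transcendence degree $k$ over $\R$ has level at most $2^k$ (Pfister). In a function field of one variable over $\R$, every sum of squares is a sum of two squares (Witt). See \cite{Lam}.
\item[(R6)] Let $V$ be a subring of a commutative ring $\RR$, and $P$ a prime ideal of $V$. Suppose that for each $h\in\RR\setminus V$ there is $h'\in P$ with $hh'\in V\setminus P$. Then there is a valuation $v$ from $\RR$ \emph{onto} $\Delta\cup\{\infty\}$, for some ordered group $\Delta$, with $V=\{v\geq0\}$ and $P=\{v>0\}$ \cite{Man}.
\end{enumerate}

\chapter{Linkages in Minkowski space}

In this chapter we prove Theorems~\ref{thm-mink} and~\ref{thm-semi}. We write $Q(v)=\langle v,v\rangle$ for the quadratic form. A bar between $v$ and $w$ prescribes the value of $Q(v-w)$, which may be any real number.

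\section{Elementary linkages for geometric operations}

\subsection{The null line linkage}
Let $\ell\neq0$ be a null vector, $c_0=0$, and $c_1,\dots,c_{d-1}$ a basis of $\ell^\perp$. The equations
\begin{equation}\label{eq-null}
Q(v-a-c_j)=Q(c_j)\qquad(0\leq j<d)
\end{equation}
say that $v-a$ is null and orthogonal to $\ell^\perp$, that is, $v\in a+\R\ell$. So bars to vertices placed at the points $a+c_j$ confine $v$ to this line. In the plane, this is the idea of the diagonal parallelizer of \cite{Kou}.

An \emph{$\ell$-variable} is a vertex confined in this way to $\R\ell$. We identify it with the number $s$ such that its position is $s\ell$. Constants are represented by fixed vertices.

\subsection{The vector sum linkage}
\begin{lem}\label{lem-sum}
Let $\ell_1,\dots,\ell_m$ be independent null vectors, $s_j$ an $\ell_j$-variable for each $j$, and $c\in\M$. One can attach a linkage with a vertex at $\sum s_j\ell_j+c$. For all values of the $s_j$ it has exactly one realization, which is an affine function of them.
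\end{lem}

\begin{proof}
First let $m=1$. Suppose that we have a vertex at $s\ell+c$, and that $\langle\ell,c'-c\rangle\neq0$. Confine a new vertex to $c'+\R\ell$, say at $s'\ell+c'$. Since
\[Q\big((s'-s)\ell+c'-c\big)=2(s'-s)\langle\ell,c'-c\rangle+Q(c'-c),\]
one bar forces $s'=s$. Any constant is reached from $0$ in two such steps.

For $m\geq2$, put $P=\sum s_j\ell_j+c$. By induction we can place vertices at any constant translates of $P-s_1\ell_1$ and of $P-s_2\ell_2$. By \eqref{eq-null}, we can then confine a new vertex to both lines $P+\R\ell_1$ and $P+\R\ell_2$. They meet only at $P$.
\end{proof}

\subsection{The hyperbola linkage}
Let $\ell,\ell'$ be null vectors with $2\langle\ell,\ell'\rangle=1$, so that $Q(y\ell+z\ell')=yz$. Take $\ell$-variables $y_1,y_2$ and $\ell'$-variables $z_1,z_2$. A bar between the vertices $y_1\ell+z_1\ell'$ and $y_2\ell+z_2\ell'$ imposes
\begin{equation}\label{eq-hyp}
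(y_1-y_2)(z_1-z_2)=\lambda,
\end{equation}
for any chosen $\lambda\in\R$. From now on we only write systems of such equations.

\section{Elementary linkages for algebraic operations}

The letter $y$ denotes $\ell$-variables and the letter $z$ denotes $\ell'$-variables. The two roles may be exchanged.

\subsection{The adder}
Given $y_1,y_2$, add variables $y,z$ with $y_1z=1$ and $(y-y_2)z=\lambda$. This system is solvable exactly when $y_1\neq0$. The solution is then unique, and $y=y_2+\lambda y_1$.

\subsection{The square function linkage}
As in \cite{KM}, we obtain squares from inverses. Given $y_1$, add $y,z_1,z_2$ with
\[y_1z_1=1,\qquad(y_1+1)z_2=1,\qquad y(z_1-z_2)=1.\]
This system is solvable exactly when $y_1\notin\{0,-1\}$. The solution is then unique, and $y=y_1^2+y_1$. An adder now gives $y_1^2$.

\subsection{The polynomial linkage}
\begin{prop}\label{prop-pos}
Let $Z$ be an algebraic subset of $\R^N$ contained in $(0,\infty)^N$. There is a linkage with $\ell$-variables $y_1,\dots,y_N$ which define an isomorphism $\Conf(\LL)\to Z$.
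\end{prop}

\begin{proof}
Write $Z=F^{-1}(0)$ with $F$ a polynomial. Compute the monomials of $F$ with the identity $2ab=(a+b)^2-a^2-b^2$. Add their multiples one at a time to the constant term, and set the result equal to $0$ by \eqref{eq-hyp}. Every realization satisfies $F(y_1,\dots,y_N)=0$. Conversely, at a point of $Z$, every quantity which we square, or of which we add a multiple, is positive. So each step has exactly one solution, and it depends regularly on the point.
\end{proof}

\section{End of the proofs of Theorems~\ref{thm-mink} and~\ref{thm-semi}}

\begin{proof}[Proof of Theorem~\ref{thm-mink}]
Choose null vectors with $2\langle\ell_1,\ell_2\rangle=1$, and a basis $w_3,\dots,w_d$ of their orthogonal complement. Put $\ell_j=\ell_2+w_j-Q(w_j)\ell_1$ for $j\geq3$. Then $\ell_1,\dots,\ell_d$ is a basis of null vectors, and $2\langle\ell_1,\ell_j\rangle=1$ for $j\geq2$.

Use this basis in each factor of $\M^n$. Replace each coordinate $x$ by the four positive numbers
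\[\alpha=1+x+x^2,\qquad\beta=1+x^2,\qquad1/\alpha,\qquad1/\beta.\]
Since $x=\alpha-\beta$, this maps $A$ isomorphically onto an algebraic set $Z$ in a positive orthant. Apply Proposition~\ref{prop-pos} to $Z$ with $\ell=\ell_1$.

If $x$ is a coordinate along $\ell_1$, an adder gives the $\ell_1$-variable $x=\alpha-\beta$. If it is a coordinate along $\ell_j$ with $j\geq2$, first invert $1/\alpha$ and $1/\beta$ by \eqref{eq-hyp}. This gives $\alpha$ and $\beta$ as $\ell_j$-variables, and we subtract them with an adder. Finally, Lemma~\ref{lem-sum} assembles the $n$ marked vertices. All the new vertices are uniquely determined, and are regular functions on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-semi}]
Finite sets are algebraic, so let $m\geq1$. Partition $A$ into finitely many sets $A_i$, each defined by equations and strict inequalities. Let $V_i$ be the Zariski closure of $A_i$. By (R2), we may write $A_i=V_i\cap\{g_{i1}>0,\dots,g_{im}>0\}$. The algebraic set
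\[\bigcup_i\ \{(x,y,i)\ :\ x\in V_i,\ \ y_j^2\,g_{ij}(x)=1\text{ for }1\leq j\leq m\}\]
has exactly $2^m$ points above each point of $A$. Regard it as a subset of some $\M^{n'}$, apply Theorem~\ref{thm-mink}, and keep the first $n$ marks.

For optimality, take the open orthant $A$ of a subspace $\R^m\subseteq\M^n$, drawn with finite fibres. By (R3), their cardinality is a sum of signs of polynomials. Choose $1\gg\varepsilon_1\gg\dots\gg\varepsilon_m>0$. On the $2^m$ points $(\pm\varepsilon_1,\dots,\pm\varepsilon_m)$, each of these polynomials has the sign of one of its terms, so its signs add up to $0$ or $\pm2^m$. Only one of the points is in $A$. The cardinality of its fibre is therefore a positive multiple of $2^m$.
\end{proof}

\chapter{Linkages in spaces of constant curvature}

In this chapter we prove Theorem~\ref{thm-two}. The three geometries are treated together.

\section{Generalities}

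Let $\kappa\in\{0,-1,1\}$ be the curvature. In $\R^{d+1}$, with basis $e_0,\dots,e_d$, we take
\[\X=\{x_0^2+\kappa(x_1^2+\dots+x_d^2)=1\},\qquad\text{with }x_0>0\text{ if }\kappa\leq0.\]
Put $o=e_0$. Let $(C(r),S(r))$ be $(1,r)$, $(\cosh r,\sinh r)$ or $(\cos r,\sin r)$ respectively. For $\kappa\neq0$, the distance $\delta$ is given by
\[C(\delta(x,y))=B(x,y):=x_0y_0+\kappa(x_1y_1+\dots+x_dy_d).\]
The identity component $G$ of the isometry group acts linearly. We write $\T$ for the unit circle of $\mathbb C$, and $\rho:\T\to G$ for the rotations of the $(e_1,e_2)$-plane.

\begin{fact}\label{fact-span}
If $y\in\X$ lies in the linear span of some points of $\X$, then no other point of $\X$ is at the same distances from them as $y$.
\end{fact}

\begin{proof}
The points equidistant from $y$ and from $y'\neq y$ lie in a linear hyperplane which does not contain $y$.
\end{proof}

Until Section~\ref{sect-high} we assume $d=2$. A \emph{rod} at a vertex is a bar of length $1$ starting there; we think of it as a unit tangent vector. By Fact~\ref{fact-span}, we may add a vertex at any signed distance along a rod without changing the configuration space. A \emph{crank} is a rod at the fixed vertex $o$, and its position is an element of $\T$. If $w$ is a crank, we thus also have the crank $-w$. A bar of length $0$ forces two cranks to be equal.

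Along an oriented geodesic, a rod which makes the oriented angle $\alpha$ with it has \emph{coordinate} $t=\tan(\alpha/2)\in\R P^1$. For $u,w\in\T$ and $k\in\R^*$, let $H_{u,k}(w)\in\T$ be obtained from $w$ by multiplying its coordinate along $u$ by $k$. We have
\[H_{u,k}(w)=u\,H_{1,k}(w/u),\qquad H_{u,-1}(w)=u^2/w.\]
The maps $H_{1,k}$ with $k>0$, together with the rotations, generate the group of M\"obius automorphisms of the disc.

\section{Elementary linkages for geometric operations}

\subsection{The isogram}
Take two points at distance $a\in(0,1)$ on an oriented geodesic, and rods at the first and the second, with coordinates $t$ and $t'$. Let $P(t)$ and $P'(t')$ be the points at signed distance $b$ along these rods, where $|b|<1$ and $b\notin\{0,\pm a\}$. The \emph{isogram} is obtained by joining them with a bar of length $a$. The half-angle relation below is classical in kinematics.

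\begin{lem}\label{lem-iso}
The equation
\begin{equation}\label{eq-iso}
S(a-b)k^2+2S(b)k-S(a+b)=0
\end{equation}
has two non-zero real roots $k,k'$, and $k^2\neq k'^2$. We have $\delta(P(t),P'(t'))=a$ if and only if $t'=kt$ or $t'=k't$.

Any prescribed $k\notin\{0,\pm1\}$ is a root for all small $a$ and a suitable $b$. The other root then tends to $1$ as $a\to0$.
\end{lem}

\begin{proof}
The reduced discriminant is $S(b)^2+S(a-b)S(a+b)=S(a)^2$, and the sum and the product of the roots are non-zero.

We may take $P=C(b)e_0+S(b)(\cos\alpha\,e_1+\sin\alpha\,e_2)$. The point $P'$ is given by the same formula, with $\alpha'$, $C(a)e_0+S(a)e_1$ and $-\kappa S(a)e_0+C(a)e_1$ in place of $\alpha$, $e_0$ and $e_1$. In all three geometries, $\delta(P,P')=a$ expands to
\[C(b)S(a)(\cos\alpha-\cos\alpha')+S(b)\big(C(a)(\cos\alpha\cos\alpha'-1)+\sin\alpha\sin\alpha'\big)=0.\]
In half-angle coordinates this is $S(a-b)t'^2+2S(b)tt'-S(a+b)t^2=0$, read as a bihomogeneous equation on $\R P^1\times\R P^1$. This proves the equivalence.

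Equation \eqref{eq-iso} can be written
\[\frac{S(b)}{C(b)}=\frac{S(a)(k^2-1)}{C(a)(k^2+1)-2k}.\]
For small $a$ it has a small solution $b$, with $b/a\to(k+1)/(k-1)\notin\{0,\pm1\}$. Then $kk'=-S(a+b)/S(a-b)$ tends to $k$.
\end{proof}

\subsection{The block of isograms}
\begin{lem}\label{lem-block}
Let $J\subseteq\R^*$ be a finite set containing $1$, and let $\varepsilon>0$. To two cranks $u,w$ one can attach a linkage containing cranks $w_j$ ($j\in J$), with $w_1=w$ and with the following properties.
\begin{enumerate}
\item For all $u,w$ there is a realization, called \emph{good}, which depends regularly on $(u,w)$ and satisfies $w_j=H_{u,j}(w)$.
\item In any other realization, the coordinates $t_j$ of the $w_j$ along $u$ satisfy $t_1\notin\{0,\infty\}$ and $|t_j/t_1-1|<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\lambda>\max_J|j|$ and a small $a>0$. Place two more rods, with coordinates $t'$ and $t''$, at the points of the crank $u$ at distances $a$ and $2a$ from $o$. Add isograms whose prescribed roots correspond to the relations
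\[t''=2t',\qquad t'=(\lambda/j)\,t_j,\qquad t''=(2\lambda/j)\,t_j\qquad(j\in J).\]
The good realization is the one in which all these relations hold. If $t_1\in\{0,\infty\}$, every coordinate equals $t_1$ and the realization is good.

Otherwise all coordinates are finite and non-zero. Each isogram is then either \emph{right}, if it has the prescribed ratio, or \emph{wrong}, in which case its ratio is close to $1$. Consider the three isograms between $t_j$, $t'$ and $t''$. Two right ones force the third to be right. Two wrong ones force the third ratio to be close to $1$; since the prescribed ratios differ from $1$ and do not depend on $a$, the third is wrong when $a$ is small. All these triangles share the isogram between $t'$ and $t''$. So either all the isograms are right, or all are wrong, and (2) follows.
\end{proof}

\subsection{The M\"obius linkage}
Call a map $f:\T^N\to\T$ \emph{computable} if some linkage has cranks $z_1,\dots,z_N$ which define an isomorphism $\Conf(\LL)\to\T^N$, and a crank whose position is $f(z_1,\dots,z_N)$. Coordinates and constants are computable. Gluing cranks shows that compositions of computable maps are computable.

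\begin{prop}\label{prop-mob}
If $u$ and $w$ are computable, so is $H_{u,k}(w)$ for each $k\in\R^*$.
\end{prop}

\begin{proof}
Assume first that $iu$ is computable too. Attach a block to $(u,w)$ with $J=\{1,-1,k\}$, and a block to $(iu,w)$ with $J=\{1,-1\}$. Let $w_{-1}$ and $w'_{-1}$ be their cranks of index $-1$, and impose $w'_{-1}=-w_{-1}$. The two good realizations satisfy this, since $(iu)^2/w=-u^2/w$.

If one block is good, then the other satisfies $t_{-1}=-t_1$, so it is good as well. If neither is good, then $w_{-1}$ and $-w_{-1}$ are both close to $w$, which is impossible for small $\varepsilon$. So both blocks are good, and $w_k=H_{u,k}(w)$.

This applies to constant $u$, and gives the reflections in fixed lines. Composing two of them gives multiplication by any constant. Hence $iu$ is computable whenever $u$ is.
\end{proof}

\section{Elementary linkages for algebraic operations}

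\subsection{The divider}
\begin{lem}\label{lem-div}
If $u$ and $w$ are computable, so is $w/u$.
\end{lem}

\begin{proof}
Reflections give the maps $v\mapsto v^2$ and $v\mapsto1/v$, hence also $(u,v)\mapsto u^2v^2$. Add a free crank $z$, and impose the three equations
\[u^2H_{c,k}(z)^2=H_{cu,k}(w)^2,\qquad(c,k)\in\{(1,1),(1,2),(i,2)\},\]
whose two sides are computable. With $\zeta=w/u$, they read $H_{c,k}(z)=\pm H_{c,k}(\zeta)$. They hold for $z=\zeta$, and the first one gives $z=\pm\zeta$.

Suppose that $z=-\zeta$. As $H_{c,2}$ is injective, $H_{c,2}(-\zeta)=-H_{c,2}(\zeta)$. The antipodal map is $t\mapsto-1/t$, and it commutes with $t\mapsto2t$ only at $0$ and $\infty$. So $\zeta=\pm c$, both for $c=1$ and for $c=i$, which is absurd.
\end{proof}

\subsection{The polynomial linkage}
We obtain addition from parabolic M\"obius maps. Identify the disc with the upper half-plane by $\tau=i(1+\zeta)/(1-\zeta)$.

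\begin{lem}\label{lem-trans}
Let $\mathcal C$ be a group of $\T$-valued functions on a set, which contains the constants and is stable under the automorphisms of the disc. Consider functions on this set with values in the automorphism group of the disc. Let $\Lambda$ be the group generated by the constant ones and by the rotations $\zeta\mapsto z\zeta$, $z\in\mathcal C$. Then $\Lambda$ preserves $\mathcal C$, and it contains the translation $\tau\mapsto\tau+\lambda\Im z$ for all $z\in\mathcal C$ and $\lambda\in\R$.
\end{lem}

\begin{proof}
The generators preserve $\mathcal C$. Put $r=1/2$ and $z'=(z+r)/(1+rz)\in\mathcal C$. The map $g(\zeta)=z'(\zeta+r)/(1+r\zeta)$ is in $\Lambda$. Precomposing it with the rotation by $g^{-1}(1)\in\mathcal C$ gives $h\in\Lambda$ with $h(1)=1$ and $h(0)=rz'$. In the half-plane, $h$ fixes $\infty$, so $h(\tau)=y\tau+x$, where
\[x=\Re\frac{i(1+rz')}{1-rz'}=-\frac{2r\Im z'}{|1-rz'|^2}=-\frac{2r}{1-r^2}\Im z.\]
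The commutator of $h$ with the constant map $\tau\mapsto\mu\tau$, $\mu>0$, is the translation by $(1-\mu)x$. These translations generate the required ones.
\end{proof}

\begin{prop}\label{prop-torus}
For every algebraic set $Z\subseteq\T^N$, there is a linkage with $N$ cranks which define an isomorphism $\Conf(\LL)\to Z$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-mob} and Lemma~\ref{lem-div}, the computable maps on $\T^N$ satisfy the assumptions of Lemma~\ref{lem-trans}. Write $Z=F^{-1}(0)$, with $F$ a real polynomial function on $\T^N$. It is a real linear combination of functions $\Im(cz_1^{m_1}\cdots z_N^{m_N})$, with $c\in\T$ and $m_j\in\mathbb Z$. So the translation by $F$ is in $\Lambda$. Applied to the constant crank $\tau=0$, it gives the computable crank $\tau=F$. Force these two cranks to be equal.
\end{proof}

\section{Higher dimensions}\label{sect-high}

Now let $d\geq2$ be arbitrary, and let $\Pi=\X\cap\operatorname{span}(e_0,e_1,e_2)$. Any linkage in the plane $\Pi$ can be extended to a linkage in $\X$ with the same configuration space, as follows.

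To each vertex $v$ add vertices $v^3,\dots,v^d$, intended to lie at $v^j=C(1)v+S(1)e_j$, and fixed if $v$ is. For each bar $vw$, join all the vertices $v,v^j,w,w^j$ to one another by bars of the intended lengths, which are constant.

Suppose that, in some realization, $v\in\Pi$ and the $v^j$ are as intended. The distances from $w$ to $v$ and to $v^j$ force the $j$-th coordinate of $w$ to vanish, so $w\in\Pi$. The intended position of $w^j$ is $C(1)w+v^j-C(1)v$, so it is forced by Fact~\ref{fact-span}. By induction along paths from the fixed vertices, every realization is an intended one.

Thus Proposition~\ref{prop-torus} holds in $\X$, with the cranks lying in $\Pi$. It applies to any compact algebraic set, by the next lemma.

\begin{lem}\label{lem-embed}
Every compact algebraic set $Z$ is isomorphic to an algebraic subset of some $\T^N$.
\end{lem}

\begin{proof}
Take $Z\subseteq\R^M$ as in (R4), and $R$ larger than all $|x_i|$ on $Z$. The functions $x_j$ and $x_j/(R+x_i)$, for all $i,j$, define an embedding $\Phi$ of $Z$ in $(\R P^1)^N\cong\T^N$. We must check that its image is algebraic.

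A real point $\zeta$ of the complex Zariski closure of $\Phi(Z)$ is a limit of points $\Phi(x^\nu)$, with $x^\nu$ in the complexification of $Z$. We may assume that $x^\nu$ converges to a point $\xi\in\mathbb CP^M$. If $\xi$ is at infinity, it is not real. Some ratio $\xi_j/\xi_i$ is then finite and non-real, and it is a coordinate of $\zeta$, a contradiction. So $\xi$ is finite. Its coordinates are among those of $\zeta$, so $\xi\in Z$ and $\zeta=\Phi(\xi)$.
\end{proof}

\section{Moving bodies}\label{sect-bodies}

Fix a compact algebraic set $Z$. Embed it in $\T^N$, and let $\LL_0$ be the linkage in $\X$ given by Proposition~\ref{prop-torus}.

\begin{definition}
An \emph{extension} is a linkage $\LL\supseteq\LL_0$ for which the restriction $\Conf(\LL)\to\Conf(\LL_0)\cong Z$ is an isomorphism. A regular map $Z\to\X$ is \emph{accessible} if it is the position of a vertex in some extension. A regular map $g:Z\to G$ is \emph{accessible} if $gx$ is accessible for each $x\in\X$. It is \emph{active} if $g\rho(\theta)$ is accessible for each regular $\theta:Z\to\T$.
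\end{definition}

Constants are accessible. Extensions can be glued along $\LL_0$, so finitely many accessible maps occur in a common extension. Adding one vertex gives the following rule.

\begin{fact}\label{fact-tri}
Let $f:Z\to\X$ be regular, and at constant distances from accessible maps $f_1,\dots,f_m$. Suppose that for each $z$, the point $f(z)$ is the only one at these distances from the $f_j(z)$. Then $f$ is accessible.
\end{fact}

\begin{lem}\label{lem-body}
Let $g$ be accessible, and let $\rho'$ be a conjugate of $\rho$ in $G$. Suppose that, for some point $x$ not fixed by $\rho'$, the map $g\rho'(\theta)x$ is accessible for every regular $\theta$. Then every $g\rho'(\theta)$ is accessible.
\end{lem}

\begin{proof}
The map $g\rho'(\theta)y$ is accessible when $y$ is in the orbit of $x$, and when $y$ is fixed by $\rho'$. Such points $y$ span $\R^{d+1}$. Apply Facts~\ref{fact-span} and~\ref{fact-tri}.
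\end{proof}

\begin{lem}\label{lem-active}
The identity is active. If $g$ is active, so are $g\rho(\theta)$ for every regular $\theta$, and $gc$ for every $c\in G$.
\end{lem}

\begin{proof}
The graph of a regular map $\theta:Z\to\T$ is an algebraic subset of $\T^{N+1}$. Take its linkage, and glue its first $N$ cranks to those of $\LL_0$. This gives an extension with a crank at $\theta$. By Lemma~\ref{lem-body}, the identity is active. The assertion on $g\rho(\theta)$ is immediate.

The elements $c\in G$ such that $gc$ is active for all active $g$ form a semigroup. It contains the elements which commute with $\rho$. Together with these, the following elements generate $G$ as a semigroup, for $a>0$ small:
\begin{enumerate}
\item the translations by $a$ along the geodesic from $o$ in the direction $e_1$;
\item if $d\geq3$, the rotations by $a$ of the $(e_1,e_3)$-plane.
\end{enumerate}
Indeed, $\rho(-1)$ conjugates them to their inverses; the rotations generate the stabilizer of $o$; and the translations then give $G$.

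So let $c$ be of one of these types, and put $\rho'=c\rho c^{-1}$. In case (1), let $\Sigma=\Pi$. In case (2), let $\Sigma$ be the $2$-sphere of radius $1$ about $o$ in the directions $e_1,e_2,e_3$, with its angular metric. Both $\rho$ and $\rho'$ act on $\Sigma$ by rotations, about two points at distance $a$. The distance in $\X$ between points of $\Sigma$ is an increasing function of their distance in $\Sigma$. So we can use Lemma~\ref{lem-iso} in $\Sigma$, with $b=2a$. The circles $P(\cdot)$ and $P'(\cdot)$ are orbits of $\rho$ and $\rho'$.

Let $t':Z\to\R P^1$ be regular. The map $gP'(t')$ is at constant distances from the accessible maps
\[gP(t'/k),\qquad gP(t'/k'),\qquad gy,\]
where $y$ runs over a finite set spanning the fixed locus of $\rho'$ in $\X$. The distances to the $gy$ confine a point to the circle $gP'(\cdot)$. The other two distances force its coordinate to lie in both $\{t',t'k'/k\}$ and $\{t',t'k/k'\}$. Since $k^2\neq k'^2$, this coordinate is $t'$. Hence $gP'(t')$ is accessible. By Lemma~\ref{lem-body}, all $g\rho'(\theta)$ are accessible, which means that $gc$ is active.
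\end{proof}

Let $\Gamma(Z)$ be the group of regular maps $Z\to G$ generated by the constants and by the maps $\rho(\theta)$, with $\theta$ regular. By Lemma~\ref{lem-active}, all its elements are accessible. We have proved the following.

\begin{prop}\label{prop-draw}
Let $Z$ be a compact algebraic set. The maps $\gamma o$, for $\gamma\in\Gamma(Z)$, are accessible. For any accessible maps $f_1,\dots,f_n$, there are a linkage $\LL$ in $\X$ and an isomorphism $\Conf(\LL)\cong Z$ under which $p=(f_1,\dots,f_n)$.
\end{prop}

\section{End of the proof of Theorem~\ref{thm-two}}

Choose conjugates $\rho_1,\dots,\rho_d$ of $\rho$ whose velocity vectors at $o$ are independent. The map
\[\eta:\T^d\to\X,\qquad\eta(\theta)=\rho_1(\theta_1)\cdots\rho_d(\theta_d)\,o\]
is then a diffeomorphism on a neighbourhood of some closed box $K\subseteq(\T\setminus\{-1\})^d$ around $(1,\dots,1)$. Choose $\varepsilon>0$ such that the image of the interior of $K$ contains the ball of radius $2\varepsilon$ about $o$.

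\begin{lem}\label{lem-approx}
For every null-homotopic continuous map $f:A\to\X$, there is $\gamma\in\Gamma(A)$ with $\delta(\gamma o,f)<\varepsilon$ on $A$.
\end{lem}

\begin{proof}
Choose continuous maps $o=f_0,f_1,\dots,f_r=f$ with $\delta(f_i,f_{i+1})<\varepsilon$. Suppose that $\gamma$ works for $f_i$. Then $\gamma^{-1}f_{i+1}=\eta(\theta)$ for a continuous map $\theta:A\to K$. By Weierstrass's theorem, each $\theta_j$ is uniformly close to a regular map $\theta'_j=(1+iq_j)/(1-iq_j)$, with $q_j$ a real polynomial. Then $\gamma\rho_1(\theta'_1)\cdots\rho_d(\theta'_d)$ works for $f_{i+1}$.
\end{proof}

The projections $a\mapsto a_j$ of $A$ are null-homotopic, by assumption or because $\X$ is contractible. Let $\gamma_j\in\Gamma(A)$ be given by the lemma, and consider the compact algebraic set
\[Y=\{(a,\theta^1,\dots,\theta^n)\in A\times(\T^d)^n\ :\ \gamma_j(a)\,\eta(\theta^j)=a_j\text{ for all }j\}.\]
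Let $Y_0$ be the part of $Y$ where all the $\theta^j$ are in $K$. There they lie in the interior of $K$, so $Y_0$ is open and closed in $Y$. Moreover, $Y_0$ is the graph of a map on $A$ which extends analytically to a neighbourhood of $A$.

By Weierstrass's theorem again, some polynomial $h$ is positive on $Y_0$ and negative on $Y\setminus Y_0$. The compact algebraic set
\[Z=\{(y,s)\in Y\times\R\ :\ s^2=h(y)\}\]
is the disjoint union of the two graphs $s=\pm\sqrt h$ over $Y_0$. So $Z\to A$ is a smooth trivial covering with two sheets. On $Z$, the $\theta^j$ are regular functions, so each $a_j=\gamma_j(a)\eta(\theta^j)$ belongs to $\Gamma(Z)o$. Proposition~\ref{prop-draw} ends the proof.\qed

\chapter{Linkages with one sheet}

In this chapter we prove Theorems~\ref{thm-sharp}, \ref{thm-eucl} and~\ref{thm-low}. Note that a field has level at least $d$ exactly when the sum of $d$ squares is anisotropic over it.

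\section{The obstruction}

\begin{prop}\label{prop-obs}
Suppose that a linkage in $\X$ draws $A$, and that all the fibres over $A$ are finite, of odd cardinality. Then $A$ is compact, constructible, and satisfies $(\mathrm L_d)$.
\end{prop}

\begin{proof}
The configuration space is compact, hence so is $A$. By (R3), the cardinality of the fibre is a sum $\sum\operatorname{sign}g_j$. So $A$ is the set where an odd number of the $g_j$ are non-zero, and it is constructible.

Let $Y$ be irreducible, with $A\cap Y$ Zariski dense in $Y$. Let $O\supseteq\R$ be a valuation ring of $\R(Y)$ whose residue field has level at least $d$. We must show that $O$ contains the coordinate functions.

Choose a real closure $K$ of $\R(Y)$. Since $A$ contains a non-empty Zariski open subset of $Y$, the generic point $y$ of $Y$ is a $K$-point of $A$. The fibres of $p$ have bounded cardinality, so by the transfer principle the number of realizations over $K$ lying above $y$ is odd. Group them into conjugacy classes over $\R(Y)$. If a realization generates the field $F$, its class has as many elements as there are $\R(Y)$-embeddings of $F$ in $K$. This number has the parity of $[F:\R(Y)]$. So some realization above $y$ is defined over an extension $F$ of odd degree.

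In residue characteristic $0$, this degree is the sum, over the extensions of $O$ to $F$, of the products of ramification index and residue degree. Hence some extension $O'$ has odd residue degree. By Springer's theorem, the sum of $d$ squares is anisotropic over its residue field.

Let $vw$ be a bar, and suppose that $v$ has its coordinates in $O'$. We claim that $w$ does too. If not, write $w=w'/s$, where $s$ is in the maximal ideal and $w'$ has coordinates in $O'$ and non-zero reduction $\overline{w'}$. If $\kappa=0$, the equation of the bar shows that $\overline{w'}$ is an isotropic vector for the sum of $d$ squares, which is impossible. If $\kappa\neq0$, then $B(w,w)$ and $B(v,w)$ are real constants, so $\overline{w'}$ is isotropic and orthogonal to $\bar v$. But $B(\bar v,\bar v)=1$, so by Witt's cancellation theorem $\bar v^\perp$ is isometric to $e_0^\perp$, which is anisotropic. This proves the claim.

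The fixed vertices have real coordinates. So all the vertices have their coordinates in $O'$, and those of $y$ are in $O'\cap\R(Y)=O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
It suffices to give examples in which $(\mathrm L_d)$ fails.

In $\E^d$, put $\iota(\xi)=e_0+\xi e_1$. In $\HH^d$, put $\iota(\xi)=(1+\xi^2/2)e_0+\xi e_1+(\xi^2/2)e_2$. Let $m$ be the least power of $2$ with $m\geq d$, and take the sphere
\[A=\{(\iota(\xi_0),\dots,\iota(\xi_m))\ :\ \xi_0^2+\dots+\xi_m^2=1\}.\]
The coordinate $\xi_0$ has a pole along the divisor at infinity of this quadric. The residue field there is the function field of the projective quadric $\sum\xi_j^2=0$. It has level $m\geq d$, by (R5).

In $\Sph^d$, with $d$ a power of $2$, take
\[A=\{(v,w)\in\Sph^d\times\Sph^d\ :\ w_2=\dots=w_d=0,\ \ 2v_0w_0=1\}.\]
The two projections avoid the equator, so they are null-homotopic. Setting $\xi_j=2w_0v_j$ identifies $A$ with the real locus of the smooth irreducible variety
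\[w_0^2+w_1^2=1,\qquad\xi_1^2+\dots+\xi_d^2=4w_0^2-1,\]
which has dimension $d$. The coordinate $v_0=1/(2w_0)$ has a pole along the divisor $w_0=0$, $w_1=1$. This divisor is the quadric $\sum\xi_j^2=-1$, whose function field has level $d$.
\end{proof}

\section{Sums of unit vectors}

Let $\RR$ be an $\R$-algebra of real functions on a set, in which every function without zeros is invertible. Let $D_d(\RR)$ be the real span of the coordinates of the vectors $u\in\RR^d$ with $|u|=1$. We write $D$ for it in the next two lemmas.

\begin{lem}\label{lem-ring}
The span of the unit vectors of $\RR^d$ is $D^d$, and $D$ is a ring. For $a\in\RR^{d-1}$, it contains $1/(1+|a|^2)$ and the $a_j/(1+|a|^2)$.
\end{lem}

\begin{proof}
The last assertion holds because $(1-|a|^2,2a)/(1+|a|^2)$ is a unit vector.

The span of the unit vectors is stable under the orthogonal matrices with entries in $\RR$. The constant ones span all real matrices. So this span is $D^d$, and every entry of an orthogonal matrix belongs to the subalgebra $E=\{f:fD\subseteq D\}$ of $D$. Let $u$ be a unit vector. The reflection $I-2uu^{\mathsf T}$ shows that $u_j^2\in E$. A plane rotation with sine $2u_j/(1+u_j^2)$ shows that $u_j/(1+u_j^2)\in E$. Hence $u_j\in E$, and $D=E$.
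\end{proof}

\begin{lem}\label{lem-val}
Let $f\in\RR\setminus D$. There are a prime ideal $\mathfrak p$ of $\RR$ and a valuation ring $O\supseteq\R$ of $\operatorname{Frac}(\RR/\mathfrak p)$ such that $f\notin O$ and the residue field of $O$ has level at least $d$.
\end{lem}

\begin{proof}
For $h\in\RR$, put $g_h=1/(1+h^2)$. Both $g_h$ and $hg_h$ are in $D$. So $g_f$ is not a unit of $D$, and it lies in a maximal ideal $\mathfrak m$. Let $V$ (respectively $P$) be the set of $h\in\RR$ such that $sh\in D$ (respectively $sh\in\mathfrak m$) for some $s\in D\setminus\mathfrak m$. Then $V$ is a ring, $P$ is an ideal of $V$, and $V/P\cong D/\mathfrak m$. Also $f\notin V$, since otherwise $1=g_f(1+f^2)$ would be in $P$.

If $h\notin V$, then $g_h\in\mathfrak m$. The element $h'=hg_h$ satisfies $h'^2=g_h(1-g_h)$, so $h'\in\mathfrak m$, whereas $hh'=1-g_h\in V\setminus P$. Thus (R6) provides a valuation $v$. Take $\mathfrak p=v^{-1}(\infty)$, and let $O$ be the ring of the induced valuation of $\operatorname{Frac}(\RR/\mathfrak p)$. We have $v(f)<0$.

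As $v$ is surjective, any fraction of value $0$ is a quotient of two elements of $V\setminus P$. So the residue field is $D/\mathfrak m$. Its level is at least $d$, because $1+a_1^2+\dots+a_{d-1}^2$ is a unit of $D$ for all $a_j\in D$.
\end{proof}

\begin{prop}\label{prop-acc}
Let $Z$ be a compact algebraic set. Every map $Z\to\E^d$ whose coordinates lie in $D_d(\RR(Z))$ is accessible.
\end{prop}

\begin{proof}
We identify $\E^d$ with $\R^d$ and write $D_2=D_2(\RR(Z))$. Conjugating the translation by $re_1$ by $\rho(\theta)$ and by $\rho(\bar\theta)$, and composing the results, gives the translation by $2r(\Re\theta)e_1$. It follows that $\Gamma(Z)$ contains the translations by all vectors of $D_2^{\,d}$.

Say that $f$ is \emph{free} if $f+x$ is accessible for all $x\in D_2^{\,d}$. We have just seen that $0$ is free. By Lemma~\ref{lem-ring}, it suffices to show that $f+ru$ is free whenever $f$ is free, $r\in\R^*$ and $u$ is a regular unit vector.

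For indices $j<l$, put $\zeta=u_j+iu_l$, $q=1+|\zeta|^2$ and $\theta=(q+i)/(q-i)$. Let $x_{jl}^\pm$ be the vector in the $(j,l)$-plane given by the complex number
\[\zeta(1-\theta^{\pm1})=2\zeta\,\frac{1\mp iq}{1+q^2}.\]
Then $u-x^\pm_{jl}$ is obtained from $u$ by a rotation, so it is a unit vector. Where $\zeta\neq0$, the two vectors $x^\pm_{jl}$ span the $(j,l)$-plane. Hence all these vectors together span $\R^d$ at each point of $Z$.

They also belong to $D_2^{\,d}$. To see this we use Lemma~\ref{lem-val} in dimension $2$. For a valuation $v$ whose residue field has level at least $2$, we have $v(a^2+b^2)=2\min(v(a),v(b))$. Let $\mu=\min(v(u_j),v(u_l))$. If $\mu\geq0$, then $v(q)\geq0$ and $v(1+q^2)=0$. If $\mu<0$, then $v(q)=2\mu$ and $v(1+q^2)=4\mu$. In both cases the coordinates of $x_{jl}^\pm$ have non-negative value.

Now let $x\in D_2^{\,d}$. The map $f+x+ru$ is at distance $|r|$ from the accessible maps $f+x$ and $f+x+rx^\pm_{jl}$. These affinely span $\R^d$ at each point, so Facts~\ref{fact-span} and~\ref{fact-tri} apply.
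\end{proof}

\section{Models of a constructible set}

A \emph{model} of a set $A$ is a regular bijection $Z\to A$, where $Z$ is a compact algebraic set. It is a homeomorphism. The argument of Lemma~\ref{lem-model} is close to the description of closed constructible sets as zero sets of continuous rational functions in \cite{FHMM}.

\begin{lem}\label{lem-zero}
Let $Z$ be a compact algebraic set, and $q\geq0$ a regular function on it. Let $f$ be continuous on $Z$, regular on $U=\{q\neq0\}$ and zero outside $U$. Then $f$ becomes regular on some model of $Z$.
\end{lem}

\begin{proof}
By (R1), there are $k,c$ and regular functions $g_j$ on $U$ such that $f^{2k}+\sum g_j^2=cq$ on $U$. Let $Z'$ be the union of the graph of $(f,g_1,g_2,\dots)$ over $U$ and of $(Z\setminus U)\times\{0\}$. The identity persists on the Zariski closure of the graph, so above $Z\setminus U$ this closure lies in the zero section. Thus $Z'$ is algebraic. It is bounded, and it maps bijectively onto $Z$.
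\end{proof}

\begin{lem}\label{lem-model}
Every compact constructible set $A\subseteq\R^N$ has a model.
\end{lem}

\begin{proof}
By stereographic projection, regard $A$ as a subset of $\Sph^N$. We show by induction on $\dim A$ that, on some model of $\Sph^N$, the preimage of $A$ is the zero set of a regular function. This is clear if $A$ is empty.

Let $Y_0$ be the Zariski closure of $A$, and $Y_1$ that of $Y_0\setminus A$. Then $\dim Y_1<\dim A$. Choose polynomials $q_0,q_1\geq0$ with zero sets $Y_0,Y_1$. By induction, $A\cap Y_1$ is the zero set of a regular function $h$ on a model. Put
\[f=\frac{h\,q_1^M}{q_0+q_1^M}\ \text{ outside }Y_1,\qquad f=0\ \text{ on }Y_1.\]
As $|f|\leq|h|$, this function is continuous at the points of $A\cap Y_1$. The function $q_1\operatorname{dist}(\cdot,A)$ vanishes on $Y_0$, so by (R1) we can choose $M$ such that its $(M-1)$-th power is at most $cq_0$. Near a point of $Y_1\setminus A$ we then have $f=O(q_1)$. So $f$ is continuous, and it is regular on a finer model by Lemma~\ref{lem-zero}. The zero set of $q_0+(f-h)^2$ is $(Y_0\setminus Y_1)\cup(A\cap Y_1)=A$.
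\end{proof}

\section{End of the proof of Theorem~\ref{thm-eucl}}

Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop-obs}.

Assume (3). Let $\RR$ be the set of functions on $A$ which are regular on some model. Models exist by Lemma~\ref{lem-model}, and the fibre product of two models is a model. So $\RR$ is an algebra containing the coordinate functions, and its elements without zeros are invertible.

Every prime ideal $\mathfrak p$ of $\RR$ is real. Indeed, let $q=\sum f_j^2\in\mathfrak p$. By Lemma~\ref{lem-zero}, the function $f_j^3/q$, extended by $0$, is in $\RR$. So $f_j^3\in\mathfrak p$, and $f_j\in\mathfrak p$. By the real Nullstellensatz, on any model $\mathfrak p$ cuts out the ideal of an irreducible algebraic subset. Let $Y$ be the Zariski closure of the image of this subset in $A$. Then $A\cap Y$ is Zariski dense in $Y$, and $\R(Y)\subseteq\operatorname{Frac}(\RR/\mathfrak p)$.

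Suppose that some coordinate function is not in $D_d(\RR)$. Take $\mathfrak p$ and $O$ from Lemma~\ref{lem-val}, and restrict $O$ to $\R(Y)$. The level of a subfield is at least that of the field, so this contradicts $(\mathrm L_d)$.

Hence all the coordinates are in $D_d(\RR)$. Finitely many unit vectors are involved, so the coordinates are in $D_d(\RR(Z))$ for a single model $Z$. Propositions~\ref{prop-acc} and~\ref{prop-draw} give a linkage for which $p$ is the homeomorphism $Z\to A$. This proves (1).

Finally, let $A$ be a nonsingular algebraic set satisfying (3). We show that the coordinates are in $D_d(\RR(A))$, so that one can take $Z=A$. If not, apply Lemma~\ref{lem-val} to $\RR(A)$. The local ring $\RR(A)_{\mathfrak p}$ is regular, and its fraction field is $\R(Y)$ for an irreducible component $Y$ of $A$. A regular system of parameters defines a valuation ring of $\R(Y)$ which dominates this local ring and has the same residue field. The preimage of $O$ in this ring is a valuation ring of $\R(Y)$ which contradicts $(\mathrm L_d)$.\qed

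\section{End of the proof of Theorem~\ref{thm-low}}

\begin{lem}\label{lem-pfister}
If $A$ is a compact algebraic set of dimension $m$ and $d>2^{m-1}$, then $D_d(\RR(A))=\RR(A)$.
\end{lem}

\begin{proof}
Suppose that $f\in\RR(A)$ is not in $D_d(\RR(A))$, and take $O$ from Lemma~\ref{lem-val}. The valuation is non-trivial, so its residue field has transcendence degree at most $m-1$ over $\R$. By (R1), there is an identity $f^2+\sum g_j^2=c$ in $\RR(A)$, with $c\in\R$. Dividing it by its term of least value shows that the residue field has finite level. By Pfister's bound, this level is at most $2^{m-1}<d$, a contradiction.
\end{proof}

With Propositions~\ref{prop-acc} and~\ref{prop-draw}, this proves the Euclidean case. In the hyperbolic case we must also control the height.

\begin{lem}\label{lem-witt}
Let $A$ be a compact algebraic set of dimension at most $1$. Every positive regular function $h$ on $A$ can be written $a^2+b^2$, with $a,b$ regular and $a>0$.
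\end{lem}

\begin{proof}
We first ignore the sign of $a$. On components which are points, take $(a,b)=(\sqrt h,0)$. Over the function field of each other component, the conic $a^2+b^2=h$ has a point, by (R1) and Witt's theorem. It is therefore rational, and satisfies weak approximation.

Let $x$ be a singular point of $A$, with local ring $\mathcal O$, maximal ideal $\mathfrak m$ and normalization $\widetilde{\mathcal O}$. Choose $N$ with $\mathfrak m^N\widetilde{\mathcal O}\subseteq\mathcal O$, and $s\in\mathcal O$ equal to $\sqrt h$ modulo $\mathfrak m^N$ in the completion. At each of the finitely many places centred at singular points, $(\sqrt h,0)$ is a point of the conic over the completed field. Choose a rational solution $(a,b)$ close to all of these. Then $a-s$ and $b$ are in $\mathfrak m^N\widetilde{\mathcal O}$, so $a$ and $b$ are regular at $x$. At a nonsingular real point, $a^2+b^2=h$ prevents them from having a pole. So they are regular on $A$.

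It remains to multiply $a+ib$ by a regular map $A\to\T$ close to $(a-ib)/\sqrt h$. Now $A$ is homeomorphic to a finite graph, so its group of homotopy classes of maps to $\T$ is generated by the classes dual to nonsingular, non-isolated points $x$. Let $g$ be a polynomial with a simple zero at $x$ on $A$. The function $t(y)=g(y)/|y-x|^2$ has a simple pole at $x$ and no other real pole. So $(1+it)/(1-it)$ is regular, and represents this class up to sign. Finally, a null-homotopic map is uniformly approximated by maps $((1+iq)/(1-iq))^M$, with $q$ a polynomial. Hence regular maps are dense among the continuous maps $A\to\T$.
\end{proof}

Now let $A\subseteq(\HH^d)^n$ have dimension at most $1$. Use the half-space model, with $o=(0,1)$, and write a projection of $A$ as $(x,y)$, with $x\in\RR(A)^{d-1}$ and $y>0$ regular.

Each vertical coordinate half-plane gives a copy of $\mathrm{PSL}_2(\R)$ in $G$, whose rotations about $o$ are conjugate to $\rho$. Apply Lemma~\ref{lem-trans}, with $\mathcal C$ the group of all regular maps $A\to\T$. It shows that $\Gamma(A)$ contains the horizontal translations by all vectors with coordinates in $D_2(\RR(A))$, and this ring is $\RR(A)$ by Lemma~\ref{lem-pfister}. So in each copy of $\mathrm{PSL}_2$, the group $\Gamma(A)$ contains the upper and lower elementary matrices over $\RR(A)$.

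Write $1/y=a^2+b^2$ as in Lemma~\ref{lem-witt}. Since $a$ is invertible, the matrix
\[\begin{pmatrix}1/a&0\\b&a\end{pmatrix}\]
is a product of elementary matrices. It sends $o$ to a point of height $y$, which a regular horizontal translation carries to $(x,y)$. Thus every projection of $A$ belongs to $\Gamma(A)o$, and Proposition~\ref{prop-draw}, with $Z=A$, ends the proof.\qed

\end{document}
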